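\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\bfi{{\mathbf i}}
\def\bfalp{{\boldsymbol\alpha}}\def\bfbet{{\boldsymbol\beta}}
\def\bfgam{{\boldsymbol\gamma}}\def\bfiota{{\boldsymbol\iota}}
\def\calC{{\mathcal C}}\def\calP{{\mathcal P}}\def\calR{{\mathcal R}}
\def\dbN{{\mathbb N}}\def\dbR{{\mathbb R}}\def\dbT{{\mathbb T}}\def\dbZ{{\mathbb Z}}
\def\grB{{\mathfrak B}}\def\grD{{\mathfrak D}}
\def\alp{{\alpha}}\def\bet{{\beta}}\def\gam{{\gamma}}\def\del{{\delta}}
\def\tet{{\theta}}\def\kap{{\kappa}}\def\sig{{\sigma}}\def\eps{\varepsilon}
\def\le{\leqslant}\def\ge{\geqslant}
\def\d{{\,{\rm d}}}

\begin{document}
\title[Perturbations of Weyl sums]{Perturbations of Weyl sums with generic leading coefficient}
\author{Claude}
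\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f_k(\bfalp;X)$ be the Weyl sum of degree $k\ge 3$ and length $X$. Wooley bounded the
supremum of $|f_k(\bfalp;X)|$ over some of the coefficients, for almost all values of the
others. We sharpen the best known form of this bound in a range of cases in which $\alp_k$
is generic. In particular, for almost all $\alp_k$ and all large $X$ one has
$$\sup_{\alp_1,\ldots,\alp_{k-1}}|f_k(\bfalp;X)|\le X^{1-\rho_k+\eps},$$
with $\rho_k=1/k$ for every $k$, and $\rho_k=1/k+1/(3k^2)+O(k^{-3})$ for large $k$. The
exponent available hitherto was $\rho_k=1/(k+1)$. We also show that square-root
cancellation fails when only coefficients of degree at most $k/2$ are generic.
\end{abstract}
\maketitle

\section{Introduction}
Let $k\ge 3$, write $e(z)=e^{2\pi iz}$, and for $\bfalp\in\dbR^k$ put
$$f_k(\bfalp;X)=\sum_{1\le x\le X}e(\alp_1x+\ldots+\alp_kx^k).$$
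This sum is $O(X^{1/2+\eps})$ for almost all $\bfalp$, whereas for large $k$ the estimates
known for a prescribed $\bfalp$ save only a power $X^{c/k^2}$. Prompted by work of Flaminio
and Forni \cite{FF}, Wooley \cite{Woo2016} studied the intermediate problem in which some
coefficients are generic and the rest are arbitrary.

We adopt his notation. Let $1\le t\le k-1$, fix suffices $1\le i_1<\ldots<i_t\le k$, and let
$\iota_1<\ldots<\iota_{k-t}$ be the remaining elements of $\{1,\ldots,k\}$. The arbitrary
coefficients are $\bfalp^*=(\alp_{i_1},\ldots,\alp_{i_t})$, and the generic ones are
$\bfalp^\dagger=(\alp_{\iota_1},\ldots,\alp_{\iota_{k-t}})$. Put
$$\sig=i_1+\ldots+i_t,\qquad \tau=\iota_1+\ldots+\iota_{k-t},\qquad
s=\sig+\tau=\tfrac12k(k+1).$$
The main conjecture in Vinogradov's mean value theorem, now proved in
\cite{BDG,WooCubic}, states that
\begin{equation}\label{1.1}
\int_{[0,1)^k}|f_k(\bfalp;X)|^{2s}\d\bfalp\ll X^{s+\eps}.
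\end{equation}
With this input, \cite[Theorem 1.1]{Woo2016} shows that for almost all $\bfalp^\dagger$, and
all large $X$, one has
\begin{equation}\label{1.2}
\sup_{\bfalp^*\in[0,1)^t}|f_k(\bfalp;X)|\le X^{1/2+\del+\eps},
\end{equation}
where $\del=(2\sig+t+1)/(4s+2t+2)$. Chen and Shparlinski \cite[Theorem 2.3]{CS} reduced
this exponent to
\begin{equation}\label{1.3}
\del=\frac{\sig}{k(k+1)}
\end{equation}
when $i_1=1$, and the maximal estimate of Chen, Miao, Yuan and Zhao
\cite[Theorem 1.2]{CMYZ} yields (\ref{1.3}) for every $\bfi$. Pointwise methods do better for
a few very small values of $\tau$ (see \cite{BCS,Hu}).

The exponent (\ref{1.3}) is what results when one box of large values above each
$\bfalp^\dagger$ is weighed against (\ref{1.1}). Our purpose is to go beyond it. Put
$\kap_0=1$ when $\bfiota=(k)$, and $\kap_0=0$ otherwise. Also, put
$$\kap_1=\max\Bigl\{0,\,1-\frac{2\tau+18}{3k}\Bigr\}$$
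when $\iota_{k-t}=k$ and $k\ge 10^5$, and $\kap_1=0$ otherwise.

\begin{theorem}\label{theorem1.1}
Let $k\ge 3$, and define
\begin{equation}\label{1.4}
\del(\bfi)=\frac{\sig-\kap_0-\kap_1}{k(k+1)}.
\end{equation}
Then for almost all $\bfalp^\dagger\in[0,1)^{k-t}$, and each $\eps>0$, the bound
$$\sup_{\bfalp^*\in[0,1)^t}|f_k(\bfalp;X)|\le X^{1/2+\del(\bfi)+\eps}$$
holds as soon as $X$ is large enough in terms of $\eps$, $k$ and $\bfalp^\dagger$.
\end{theorem}

\begin{corollary}\label{corollary1.2}
Put $\rho_k=1/k$ when $3\le k<10^5$, and
$$\rho_k=\frac1k+\frac{k-18}{3k^2(k+1)}$$
when $k\ge 10^5$. Then for almost all $\alp_k$, and all $X$ large enough in terms of $\eps$,
$k$ and $\alp_k$, one has
$$\sup_{M\in\dbZ}\ \sup_{\alp_1,\ldots,\alp_{k-1}}
\biggl|\sum_{M<x\le M+X}e(\alp_1x+\ldots+\alp_kx^k)\biggr|\le X^{1-\rho_k+\eps}.$$
\end{corollary}

Chen and Shparlinski \cite[\S2]{CS} obtained this corollary with $\rho_k=1/(k+1)$, which is
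also the exponent recorded in the recent account of Hu \cite[\S1]{Hu}. For cubic sums the
exponent of $X$ falls from $\tfrac34$ to $\tfrac23$. For large $k$, Theorem
\ref{theorem1.1} improves on (\ref{1.3}) whenever $\alp_k$ is generic and the degrees of the
other generic coefficients have sum less than $\tfrac12k-9$. In the cases with
$\kap_0=\kap_1=0$, which include the case $\bfi=(1,k)$ of \cite[Corollary 1.2]{Woo2016}, the
theorem merely recovers (\ref{1.3}).

One would like to take $\del=0$ in (\ref{1.2}). We expect this to be permissible when
$\alp_k$ is generic, but Theorem \ref{theorem1.1} falls well short of a proof. For general
$\bfi$ it is false, even when half of the coefficients are generic.

\begin{theorem}\label{theorem1.3}
Let $k\ge 3$, and suppose that $j=\iota_{k-t}$ satisfies $j\le k/2$. Then for almost all
$\bfalp^\dagger$ one has
$$\limsup_{X\to\infty}X^{-1+j/(k+1)}\sup_{\bfalp^*\in[0,1)^t}|f_k(\bfalp;X)|>0.$$
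\end{theorem}

When $j=1$, this should be compared with the exponent $\tfrac34$ found by Barron \cite{Bar}
and Baker \cite{Bak2021} for the maximal function of the quadratic Weyl sum.

The exponent (\ref{1.4}) carries over without loss to the distribution of polynomials modulo
$1$. When $0\le a<b\le 1$, let $Z_{a,b}(\bfalp;N)$ count the integers $n\in[1,N]$ for which
$\alp_1n+\ldots+\alp_kn^k$ lies in $[a,b]$ modulo $1$.

\begin{theorem}\label{theorem1.4}
Let $k\ge 3$. Then for almost all $\bfalp^\dagger$, and all $N$ large enough in terms of
$\eps$, $k$ and $\bfalp^\dagger$, one has
$$\sup_{\bfalp^*\in[0,1)^t}\ \sup_{0\le a<b\le 1}|Z_{a,b}(\bfalp;N)-(b-a)N|
\le N^{1/2+\del(\bfi)+\eps}.$$
\end{theorem}

For every $\bfi$, this is sharper than \cite[Theorem 1.4]{Woo2016} and its refinement in
\cite[\S2]{CS}, where $(2\sig+t+1)/(4s+2t+2)$ stands in place of $\del(\bfi)$. When
$\kap_0=\kap_1=0$ it could also be deduced from \cite[Theorem 1.2]{CMYZ}.

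Our strategy is to manufacture many large Weyl sums from a few before appealing to
(\ref{1.1}). The saving $\kap_0$ comes easily from translating the variable of summation, a
device going back to Vinogradov and used in this way in \cite{Woo2012,Hu,CMYZ}. The saving
$\kap_1$ requires more. A large Weyl sum remains large, relative to its length, on some
progressions modulo each prime $p$. If the polynomials arising from different primes are
distinct, then we gain a factor equal to the number of primes employed. Two kinds of
coincidence must be controlled. Those involving a single prime are handled in \S3 by the
Hal\'asz--Montgomery method, following the treatment of the monomial $\alp x^k$ by Chow and
Dietmann \cite[\S3]{CD} in their work on Waring's problem. Those involving different primes
are the subject of \S4, which contains the main new idea. As the progression runs through the
classes modulo $p$, a suitable multiple of the coefficient of degree $k-1$ runs very nearly
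through a coset of $p^{-1}\dbZ/\dbZ$. A thin subset of the circle cannot be built from such
cosets for many primes at once.

Throughout, $X$ is large, and implicit constants may depend on $k$ and $\eps$. Statements
involving $\eps$ are asserted for all $\eps>0$. We write $\dbT=\dbR/\dbZ$, use $\mu$ for Haar
probability measure on a torus of any dimension, and denote by $\|\tet\|$ the distance from
$\tet$ to the nearest integer. No effort has been made to reduce the number $10^5$.

\section{Sets of large Weyl sums}
Write $\psi(x;\bfalp)=\alp_1x+\ldots+\alp_kx^k$. When $Y\ge 1$, define
$$F(\bfalp;Y)=\max_{I\subseteq[0,Y]}\biggl|\sum_{x\in I\cap\dbZ}e(\psi(x;\bfalp))\biggr|
\quad\text{and}\quad G(\bfalp^\dagger;Y)=\max_{\bfalp^*}F(\bfalp;Y),$$
where $I$ runs over intervals. Both functions are continuous in the coefficients and
non-decreasing in $Y$, and $|f_k(\bfalp;Y)|\le F(\bfalp;Y)\le 2Y$. We begin with two standard
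properties.

\begin{lemma}\label{lemma2.1}
{\rm (i)} If $\|\bet_j-\alp_j\|\le Y^{-j}$ $(1\le j\le k)$, then
$F(\bfbet;Y)\le 8kF(\bfalp;Y)$.

{\rm (ii)} If $F(\bfalp;Y)\ge Y/W$ on a Borel set $A\subseteq\dbT^k$, then
$\mu(A)Y^sW^{-2s}\ll Y^\eps$.
\end{lemma}

\begin{proof}
In (i) we may suppose that $|\bet_j-\alp_j|\le Y^{-j}$. Then $e(\psi(x;\bfbet-\bfalp))$ has
total variation at most $2\pi k$ on $[0,Y]$, and the claim follows by partial summation. For
(ii), we detect the condition $x\in I$ by orthogonality to obtain
$$F(\bfalp;Y)\le\int_0^1|1+f_k(\alp_1+\gam,\alp_2,\ldots,\alp_k;Y)|
\min\{2Y,\|\gam\|^{-1}\}\d\gam.$$
Minkowski's inequality and (\ref{1.1}) now give $\int F(\bfalp;Y)^{2s}\d\bfalp\ll Y^{s+\eps}$.
\end{proof}

When $q\in\dbN$ and $r\in\dbZ$, define $T_{q,r}$ by the polynomial identity
$$\psi(r+qy;\bfalp)=\psi(r;\bfalp)+\psi(y;T_{q,r}\bfalp).$$
This linear map has a triangular integral matrix with diagonal entries $q,q^2,\ldots,q^k$. It
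therefore induces a $q^s$-to-one endomorphism of $\dbT^k$, which takes Borel sets to Borel
sets. If $\bfbet=T_{q,r}\bfalp$, then
\begin{equation}\label{2.1}
\bet_k=q^k\alp_k\quad\text{and}\quad\bet_{k-1}=q^{k-1}(\alp_{k-1}+kr\alp_k).
\end{equation}

Given $A\subseteq\dbT^k$ and $\tet\in\dbT$, let $A(\tet)$ be the slice
$\{\bfalp\in A:\alp_k=\tet\}$, which we measure as a subset of $\dbT^{k-1}$. We call $A$
\emph{$(Y,K)$-narrow} if, for each $\tet$, the values taken by $\alp_{k-1}$ on $A(\tet)$ lie in
a union of at most $K$ arcs of length $Y^{1-k}$.

\begin{lemma}\label{lemma2.2}
Let $X\in\dbN$, and let $\grB\subseteq\dbT^{k-t}$ be a Borel set on which
$G(\bfalp^\dagger;X)\ge X/W$. When $\bfiota=(k)$, suppose in addition that all $\alp_k\in\grB$
satisfy
\begin{equation}\label{2.2}
\|kr\alp_k\|>X^{1-k}\quad(1\le r\le X).
\end{equation}
Then there is a Borel set $A\subseteq\dbT^k$, with $\mu(A)=X^{\tau+\kap_0-s}\mu(\grB)$, on which
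$F(\bfalp;2X)\ge X/(8kW)$. When $\iota_{k-t}=k$, this set is
$(2X,2^{k-1}X^{\tau+1-k})$-narrow, and the last coordinate of each of its points is the last
coordinate of a point of $\grB$.
\end{lemma}

\begin{proof}
Partition $\dbT^{k-t}$ and $\dbT^t$ into half-open boxes having side $X^{-j}$ in the direction
of $\alp_j$. For each box $\calC\subseteq\dbT^{k-t}$ that meets $\grB$, choose $\bfalp$ with
$\bfalp^\dagger\in\calC\cap\grB$ and $F(\bfalp;X)\ge X/W$, and let $\calC^*$ be the box
containing $\bfalp^*$. Let $A'$ be the union of the sets $(\calC\cap\grB)\times\calC^*$. Then
$\mu(A')=X^{-\sig}\mu(\grB)$, and $F(\bfalp;X)\ge X/(8kW)$ on $A'$ by Lemma \ref{lemma2.1}(i). If
$\iota_{k-t}=k$, then each slice of $A'$ meets at most $X^{\tau-k}$ of the boxes
$\calC\times\calC^*$, so that $A'$ is $(X,X^{\tau-k})$-narrow. When $\bfiota\ne(k)$, we take
$A=A'$.

When $\bfiota=(k)$, let $A$ be the union of the sets $T_{1,-r}A'$ with $0\le r<X$. Each of
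these has measure $\mu(A')$, and $F(T_{1,-r}\bfalp;2X)\ge F(\bfalp;X)$. On $A'(\tet)$ the
coordinate $\alp_{k-1}$ is confined to one arc of length $X^{1-k}$. By (\ref{2.1}), the map
$T_{1,-r}$ fixes $\tet$ and shifts this arc by $-kr\tet$. The $X$ shifted arcs are disjoint, by
(\ref{2.2}). Hence $\mu(A)=X\mu(A')$, and $A$ is $(X,X)$-narrow. The lemma follows in both
cases.
\end{proof}

\section{Separation on fibres}
In this section and the next we suppose that $k\ge 10^5$. Put $L=X^{4/k}$, and let $\calP$ be
the set of primes in $(L,2L]$. For $p\in\calP$, let $\Gamma(p)$ be the finite set of non-zero
$\bfgam\in\dbT^k$ for which $T_{p,r}\bfgam={\mathbf 0}$ for some $r$ with $0\le r<p$. We first
show that the phases attached to distinct primes are nearly orthogonal. The reduction of
degree in the proof is modelled on \cite[Lemma 3.1]{CD}.

\begin{lemma}\label{lemma3.1}
Let $X^{2/3}\le Y\le 2X$, and let $p_1,p_2\in\calP$ be distinct. Then whenever
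$\bfgam_1\in\Gamma(p_1)$ and $\bfgam_2\in\Gamma(p_2)$, one has $F(\bfgam_1-\bfgam_2;Y)\ll Y/L$.
\end{lemma}

\begin{proof}
Suppose that $\bfgam\ne{\mathbf 0}$ and $T_{p,r}\bfgam={\mathbf 0}$ in $\dbT^k$. Then
$$\psi(x;\bfgam)=\psi(r;\bfgam)+\sum_{j=1}^kc_j(x-r)^j,$$
where $p^jc_j\in\dbZ$. The $c_j$ are not all integers, because $T_{1,r}$ is an automorphism. Let
$p^u$ be their least common denominator. Then $1\le u\le k$, and any $c_j$ with exact
denominator $p^u$ has $j\ge u$. Thus $\psi(x;\bfgam)$ differs by a constant from $g(x)/p^u$,
where $g\in\dbZ[x]$ has degree at most $k$, and its reduction modulo $p$ has degree at least
$u$. Applying this to $\bfgam_1$ and $-\bfgam_2$, we are left to estimate
$$S=\sum_{x\in I\cap\dbZ}e\bigl(g_1(x)/p_1^{u_1}+g_2(x)/p_2^{u_2}\bigr)\qquad(I\subseteq[0,Y]).$$

Suppose first that $p_1^{u_1}p_2^{u_2}\le X^{3/5}$. The mean of $e(g(x)/p^u)$ over a period is
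$O(p^{-1/2})$. For $u=1$ this is Weil's bound \cite[Theorem 5.38]{LN}. For $u\ge 2$, the
substitution $x=y+p^{u-1}z$ shows that only the $O(1)$ classes modulo $p$ on which $p\mid g'(x)$
contribute. By the Chinese remainder theorem, we obtain $S\ll Y/L+X^{3/5}\ll Y/L$.

In the remaining case we may suppose that $p_1^{u_1}>X^{3/10}$, and in particular that
$u_1\ge 16$. Put
$$v_1=\lceil u_1/17\rceil,\quad v_2=\lceil u_2/16\rceil\quad\text{and}\quad
M=p_1^{v_1}p_2^{v_2}.$$
Since $p_i^{u_i}\ll X^4$, we have $M\ll X^{4/17+1/4+8/k}$, whence $M\le X^{1/2}$. Write
$x=z+My$ with $0\le z<M$. The coefficient of $y^j$ in $g_i(z+My)$ is
$M^jg_i^{(j)}(z)/j!$, a multiple of $M^j$. Modulo $1$, the phase in $S$ is therefore a
polynomial in $y$ of degree at most $16$, in which $y^{16}$ has coefficient
$M^{16}g_1^{(16)}(z)/(16!\,p_1^{u_1})$. The degree of $g_1$ modulo $p_1$ lies between $16$ and
$k$, and $k<p_1$. Hence $p_1\mid g_1^{(16)}(z)$ for at most $k$ classes $z$ modulo $p_1$, and
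these contribute $O(Y/L)$ to $S$. For all other $z$, the coefficient of $y^{16}$ has exact
denominator $q=p_1^{u_1-16v_1}$. Here
$$X^{3/170-64/k}\ll q\ll X^{4/17},$$
so that $q\ge X^{1/60}$.

We now apply \cite[Theorem 5]{Bou}. This shows that a Weyl sum of degree $16$ and length at most
$N$, whose leading coefficient is a reduced fraction $a/q$, is
$$\ll N^{1+\eps}(q^{-1}+N^{-1}+qN^{-16})^{1/240}.$$
We take $N=2Y/M\ge X^{1/6}$ and sum over $z$, obtaining
$S\ll Y/L+YX^{\eps-1/14400}$. Since $4/k\le 1/25000$, the proof is complete.
\end{proof}

\begin{lemma}\label{lemma3.2}
Let $X^{2/3}\le Y\le 2X$ and $W^2\le X^{7/(2k)}$. Then for each $\bfalp\in\dbT^k$, there are
$O(W^2)$ primes $p\in\calP$ such that $F(\bfalp+\bfgam;Y)\ge Y/W$ for some $\bfgam\in\Gamma(p)$.
\end{lemma}

\begin{proof}
Suppose that there are $R$ such primes. For each of them choose $\bfgam_p\in\Gamma(p)$, an
interval $I_p\subseteq[0,Y]$ and a complex number $\omega_p$ of modulus $1$, in such a way that
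$$RY/W\le\sum_{0\le x\le Y}e(\psi(x;\bfalp))\sum_{p:\,x\in I_p}\omega_pe(\psi(x;\bfgam_p)).$$
By Cauchy's inequality and Lemma \ref{lemma3.1},
$$(RY/W)^2\le 2Y\sum_{p_1,p_2}F(\bfgam_{p_1}-\bfgam_{p_2};Y)\ll RY^2+R^2Y^2/L.$$
Since $W^2=o(L)$, it follows that $R\ll W^2$.
\end{proof}

\section{Dilations by distinct primes}
We start with an inequality on the circle. As in the Tur\'an--Kubilius inequality, what matters
is that a non-zero integer has few prime factors. When $\nu$ is a finite Borel measure on
$\dbT$, write $|\nu|$ for its total mass, and $\nu(y;\xi)$ for the measure of the closed arc
with centre $y$ and radius $\xi$.

\begin{lemma}\label{lemma4.1}
Let $0<\xi<1/(6L)$ and $\phi>0$. Let $\nu$ and $\nu_p$ $(p\in\calP)$ be finite Borel measures on
$\dbT$, with $\nu$ supported on at most $K$ arcs of length $\xi$. Suppose that for all $y\in\dbT$
and $p\in\calP$, one has
\begin{equation}\label{4.1}
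\nu_p(y;\xi)\le\nu(y;2\xi)
\end{equation}
and
\begin{equation}\label{4.2}
\nu_p(y;\xi)\le\frac1{\phi p}\sum_{a=1}^p\nu_p(y+a/p;\xi).
\end{equation}
Then
$$\phi\sum_{p\in\calP}|\nu_p|\ll(LK\xi+\log(1/\xi))|\nu|.$$
\end{lemma}

\begin{proof}
Put
$$v(y)=\nu(y;3\xi)^{1/2}\quad\text{and}\quad u(y)=\frac1{2\xi}\int_{-\xi}^\xi v(y+z)\d z.$$
Fix $p\in\calP$, put $w(y)=\nu_p(y;\xi)$, and let $E_p$ denote the operation of averaging over
translates by $p^{-1}\dbZ/\dbZ$. By (\ref{4.1}) we have $w\le u^2$, and by (\ref{4.2}) we have
$w\le\phi^{-1}E_pw$. Hence $w\le(\phi^{-1}E_pw)^{1/2}u$. Applying $E_p$, we deduce that
$\phi E_pw\le(E_pu)^2$. Integration and Parseval's identity then give
$$2\xi\phi\sum_{p\in\calP}|\nu_p|\le\sum_{p\in\calP}\sum_{\substack{n\in\dbZ\\ p\mid n}}
|\widehat u(n)|^2.$$
When $n\ne0$, the integer $n$ has $O(\log|2n|)$ prime factors, and
$|\widehat u(n)|\le|\widehat v(n)|\min\{1,|\xi n|^{-1}\}$. The right hand side is therefore
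$$\ll L|\widehat v(0)|^2+\log(1/\xi)\int_\dbT v(y)^2\d y.$$
The integral here is $6\xi|\nu|$. Also, since $v$ vanishes outside a set of measure at most
$7K\xi$, Schwarz's inequality gives $|\widehat v(0)|^2\ll K\xi^2|\nu|$. The lemma follows.
\end{proof}

For the rest of this section we suppose that $\kap_1>0$, so that $k\le\tau<\tfrac32k-9$. Put
$m=\lfloor(3k-2\tau-7)/12\rfloor$. Then
\begin{equation}\label{4.3}
1\le m\le k/12\quad\text{and}\quad L^m\ge X^{\kap_1}.
\end{equation}
For $0\le l\le m$, define
$$Y_l=2XL^{-l},\quad K_l=4^{k(l+1)}X^{\tau+1-k}L^{l(k+2)}\quad\text{and}\quad
H=X^{-1}(XL^{-m})^{(k-1)/2}.$$
These parameters satisfy
\begin{equation}\label{4.4}
X^{2/3}\le Y_l\le 2X,\qquad HX^2Y_l^{1-k}\le H^{-1}\qquad\text{and}\qquad LK_l\ll H.
\end{equation}
The first two relations are clear. On comparing exponents of $X$ with $l=m$, the third reduces
to the inequality $12m(1+1/k)+8/k\le 3k-2\tau-5$, which follows from the definition of $m$ and
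(\ref{4.3}).

Let $\grD_l$ be the set of $\tet\in\dbT$ such that
$$\|hq^k\tet\|>(HX^2)^{-1}\qquad(1\le h\le H,\ 1\le q\le X(2L)^{-l}).$$
The complement of $\grD_0$ has measure at most $2/X$, and $p^k\grD_l\subseteq\grD_{l+1}$ for
$p\in\calP$. We say that a pair $(A,W)$ has \emph{level $l$} if $A\subseteq\dbT^k$ is a
$(Y_l,K_l)$-narrow Borel set, each point of which satisfies $F(\bfalp;Y_l)\ge Y_l/W$ and
$\alp_k\in\grD_l$. For such a pair we write
$$\Phi_l(A,W)=\mu(A)Y_l^sW^{-2s}.$$
By Lemma \ref{lemma2.1}(ii), this quantity is $O(X^\eps)$. We show next that it can be
amplified.

\begin{lemma}\label{lemma4.2}
Suppose that $0\le l<m$, that $(A,W)$ has level $l$, and that $W^2\le X^{7/(2k)}$. Then there is
a pair $(B,W')$ of level $l+1$, with $W'\le 2W\log X$, such that
$$\Phi_{l+1}(B,W')\gg X^{-\eps}L\,\Phi_l(A,W).$$
\end{lemma}

\begin{proof}
Write $Y=Y_l$ and $Y'=Y_{l+1}=Y/L$. Call $p\in\calP$ \emph{admissible} for $\bfalp$ if
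$F(\bfalp+\bfgam;Y)<Y/W$ for all $\bfgam\in\Gamma(p)$. By Lemma \ref{lemma3.2}, each $\bfalp$ has
$\gg L/\log X$ admissible primes.

For $\bfalp\in A$ and $p\in\calP$, division into residue classes gives
\begin{equation}\label{4.5}
Y/W\le\sum_{0\le r<p}F(T_{p,r}\bfalp;Y').
\end{equation}
When $n\le 2L$ is a power of $2$, let $\calR_n(\bfalp,p)$ be the set of $r\in[0,p)$ for which
$$F(T_{p,r}\bfalp;Y')\ge Y/(nW\log X).$$
There is some $n$ for which this set has at least $n$ elements. Indeed, if not, arrange the
terms of (\ref{4.5}) in decreasing order. Those in positions $n$ to $2n-1$ then have sum less
than $Y/(W\log X)$, and there are fewer than $\log X$ values of $n$, which is a contradiction.
We may therefore fix $n$ so that the sets
$$A_p=\{\bfalp\in A:\text{$p$ is admissible for $\bfalp$, and $\#\calR_n(\bfalp,p)\ge n$}\}$$
satisfy
\begin{equation}\label{4.6}
\sum_{p\in\calP}\mu(A_p)\gg L(\log X)^{-2}\mu(A).
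\end{equation}
By admissibility, each map $T_{p,r}$ with $0\le r<p$ is injective on $A_p$. Put
$$A_{p,r}=\{\bfalp\in A_p:r\in\calR_n(\bfalp,p)\},\qquad
B=\bigcup_{p\in\calP}\bigcup_{0\le r<p}T_{p,r}A_{p,r},$$
and let $W'=(n/L)W\log X$.

On $B$ we have $F(\bfbet;Y')\ge Y'/W'$ and $\bet_k\in\grD_{l+1}$. Each point of a slice
$B(\tet)$ has the form $T_{p,r}\bfalp$, where $\bfalp\in A(\zeta)$ and $p^k\zeta=\tet$. There are
at most $L(2L)^{k+1}$ choices for $(p,r,\zeta)$. For each choice, (\ref{2.1}) confines
$\bet_{k-1}$ to $K_l$ arcs of length $p^{k-1}Y^{1-k}\le 2^{k-1}(Y')^{1-k}$. Thus $B$ is
$(Y',K_{l+1})$-narrow, and $(B,W')$ has level $l+1$.

It remains to bound $\mu(B)$ from below. We claim that for every $\tet\in\dbT$,
\begin{equation}\label{4.7}
(n/L)^2\sum_{p\in\calP}p^{s-k}\sum_{p^k\zeta=\tet}\mu(A_p(\zeta))\ll\mu(B(\tet))\log X.
\end{equation}
The left hand side vanishes unless $\tet\in\grD_{l+1}$, so we assume that this is the case, and
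regard $\tet$ as a real number. Since $\|h\tet\|>0$ for $1\le h\le H$, the continued fraction of
$\tet$ has consecutive convergents $a_1/h_1$ and $a_2/h_2$ with $h_1\le H<h_2$. Then
$$a_1h_2-a_2h_1=\pm1\quad\text{and}\quad|h_i\tet-a_i|\le 1/h_2<1/H\quad(i=1,2).$$
Moreover $\|h_1\tet\|>(HX^2)^{-1}$, so that $h_2<HX^2$. If $p^k\zeta=\tet$ in $\dbT$, then
$p^{k-1}\zeta=(\tet+b)/p$ for some integer $b$. Put $c_i=c_i(p,\zeta)=k(a_i+h_ib)$. Since
$h_2c_1-h_1c_2=\pm k$, at least one of $c_1$ and $c_2$ is coprime to $p$.

Fix $i\in\{1,2\}$, and put $\xi=k/H$. By (\ref{4.4}) we have $H\gg LX$, so that $\xi<1/(6L)$.
When $\alp_k=\zeta$, $0\le r<p$ and $\bfbet=T_{p,r}\bfalp$, it follows from (\ref{2.1}) that
\begin{equation}\label{4.8}
\|h_i\bet_{k-1}-h_ip^{k-1}\alp_{k-1}-c_ir/p\|\le kr|h_i\tet-a_i|/p\le\xi.
\end{equation}
Let $\nu$ be the image, under the map $\bfbet\mapsto h_i\bet_{k-1}$, of Haar measure restricted
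to $B(\tet)$. Then $|\nu|=\mu(B(\tet))$. Since $h_i(Y')^{1-k}\le\xi$ by (\ref{4.4}), the measure
$\nu$ is supported on at most $K_{l+1}$ arcs of length $\xi$. For Borel sets $E\subseteq\dbT$,
define
$$\nu_p(E)=p^{s-k-1}\sum_{\substack{p^k\zeta=\tet\\ p\nmid c_i}}\int_{A_p(\zeta)}
\#\{r\in\calR_n(\bfalp,p):h_ip^{k-1}\alp_{k-1}+c_ir/p\in E\}\d\bfalp,$$
the integral being taken over $\alp_1,\ldots,\alp_{k-1}$.

We check the hypotheses of Lemma \ref{lemma4.1}. For fixed $r$, the injectivity of $T_{p,r}$ on
$A_p$ shows that it carries the slices $A_{p,r}(\zeta)$ onto disjoint subsets of $B(\tet)$,
multiplying $(k-1)$-dimensional measure by $p^{s-k}$. In view of (\ref{4.8}), each of the $p$
values of $r$ thus contributes at most $p^{-1}\nu(y;2\xi)$ to $\nu_p(y;\xi)$. This proves
(\ref{4.1}). Next, for fixed $\bfalp$, the points counted in the definition of $\nu_p$ are at
least $n$ distinct elements of one coset of $p^{-1}\dbZ/\dbZ$. At most one of them is within
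$\xi$ of $y$, and if one is, then each is within $\xi$ of some point $y+a/p$. This proves
(\ref{4.2}) with $\phi=n/(2L)$.

Now $LK_{l+1}\xi\ll1$ by (\ref{4.4}), and $\log(1/\xi)\ll\log X$. Lemma \ref{lemma4.1} therefore
yields
$$\frac nL\sum_{p\in\calP}np^{s-k-1}\sum_{\substack{p^k\zeta=\tet\\ p\nmid c_i}}\mu(A_p(\zeta))
\le\frac nL\sum_{p\in\calP}|\nu_p|\ll\mu(B(\tet))\log X.$$
Adding the estimates for $i=1$ and $i=2$ gives (\ref{4.7}).

The integral over $\tet$ of the inner sum in (\ref{4.7}) is $p^k\mu(A_p)$. Hence, by
(\ref{4.6}),
$$\mu(B)\gg(n/L)^2L^{s+1}(\log X)^{-3}\mu(A).$$
Consequently
$$\Phi_{l+1}(B,W')\gg(n/L)^{2-2s}(\log X)^{-2s-3}L\,\Phi_l(A,W),$$
and the lemma follows because $n\le 2L$.
\end{proof}

\section{The proof of Theorem \ref{theorem1.1}}
We return to arbitrary $k\ge3$ and $\bfi$. The following mean value estimate underlies both
Theorem \ref{theorem1.1} and Theorem \ref{theorem1.4}.

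\begin{lemma}\label{lemma5.1}
When $X$ is a large integer, one has
$$\int_{\dbT^{k-t}}G(\bfalp^\dagger;X)\d\bfalp^\dagger\ll X^{1/2+\del(\bfi)+\eps}.$$
\end{lemma}

\begin{proof}
We first show that for every $W>0$,
\begin{equation}\label{5.1}
\mu\{\bfalp^\dagger:G(\bfalp^\dagger;X)\ge X/W\}\ll X^{-1}+X^{\eps-\tau-\kap_0-\kap_1}W^{2s}.
\end{equation}
Remove from the set on the left the points violating (\ref{2.2}) if $\bfiota=(k)$, and the points
with $\alp_k\notin\grD_0$ if $\kap_1>0$. The points removed have measure $O(1/X)$. Let $\grB$ be
what remains, let $A_0$ be the set supplied by Lemma \ref{lemma2.2}, and put $W_0=16kW$. Then
$F(\bfalp;2X)\ge 2X/W_0$ on $A_0$, and
\begin{equation}\label{5.2}
\mu(A_0)(2X)^sW_0^{-2s}\gg X^{\tau+\kap_0}W^{-2s}\mu(\grB).
\end{equation}
When $\kap_1=0$, the bound (\ref{5.1}) follows at once from Lemma \ref{lemma2.1}(ii).

Suppose that $\kap_1>0$. Then $\tau+\kap_0+\kap_1\le\tfrac32(k+1)$, and so (\ref{5.1}) is trivial
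unless $W\le X^{3/(2k)}$. In the latter case, starting from the pair $(A_0,W_0)$ of level $0$, we
apply Lemma \ref{lemma4.2} repeatedly to obtain pairs $(A_l,W_l)$ of level $l$ for
$1\le l\le m$. This is legitimate, since $W_l\le(2\log X)^lW_0$ and thus $W_l^2\le X^{7/(2k)}$. By
Lemma \ref{lemma2.1}(ii),
$$L^m\Phi_0(A_0,W_0)\ll X^\eps\Phi_m(A_m,W_m)\ll X^{2\eps}.$$
On recalling (\ref{4.3}) and (\ref{5.2}), we again obtain (\ref{5.1}).

Finally, put $U=X^{1/2+\del(\bfi)}$, so that $U^{2s}=X^{2s-\tau-\kap_0-\kap_1}$. By (\ref{5.1}),
the set on which $G(\bfalp^\dagger;X)\ge V$ has measure $O(X^{-1}+X^\eps(U/V)^{2s})$. The
integral in the lemma is therefore
$$\ll U+\int_U^{2X}\bigl(X^{-1}+X^\eps(U/V)^{2s}\bigr)\d V\ll X^\eps U.\qedhere$$
\end{proof}

Fix $\eta>0$. By Lemma \ref{lemma5.1}, the set of $\bfalp^\dagger$ for which
$G(\bfalp^\dagger;2^n)>2^{n(1/2+\del(\bfi)+\eta)}$ has measure $O_\eta(2^{-n\eta/2})$. The
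Borel--Cantelli lemma shows that almost every $\bfalp^\dagger$ belongs to only finitely many of
these sets. Since $G(\bfalp^\dagger;X)$ is non-decreasing in $X$, such points satisfy
$G(\bfalp^\dagger;X)\le(2X)^{1/2+\del(\bfi)+\eta}$ for all large $X$. Letting $\eta$ run through
a sequence tending to $0$ completes the proof of Theorem \ref{theorem1.1}.

For Corollary \ref{corollary1.2} we take $\bfiota=(k)$. Then $\tau=k$ and $\kap_0=1$, while
$\kap_1=(k-18)/(3k)$ for $k\ge10^5$. Hence
$$\tfrac12+\del(\bfi)=1-\frac{k+1+\kap_1}{k(k+1)}=1-\rho_k.$$
The supremum over $M$ costs nothing, because a translation of $x$ leaves $\alp_k$ unchanged.

\section{Failure of square-root cancellation}
We prove Theorem \ref{theorem1.3} by completing $\bfalp^\dagger$ to a polynomial that is nearly
constant modulo $1$ on a residue class modulo a prime $p$. The use of denominators $p^k$ to
produce large Weyl sums is classical. Note that our hypotheses imply that $j\le k-2$.

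For $1\le l\le j$, put $n_l=k-j+l$. By linear algebra, there is a non-zero $g_l\in\dbZ[x]$ of
degree at most $j-l$ such that the coefficients of $x^{l+1},\ldots,x^j$ in
$$\Psi_l(x)=(x+1)^{n_l}g_l(x)$$
all vanish. The coefficient $c_l$ of $x^l$ in $\Psi_l$ is non-zero. For otherwise $\Psi_l$, which
has degree at most $k$, would have at most $n_l$ terms, and a Vandermonde determinant shows that
such a polynomial cannot vanish to order $n_l$ at $-1$.

We use the following case of the theorem of Duffin and Schaeffer \cite{DS}. If
$\chi:\dbN\to[0,\tfrac12]$ is supported on integers $q$ with $\varphi(q)\ge q/2$, and
$\sum_q\chi(q)=\infty$, then for almost all $\tet$ the inequality $\|q\tet\|<\chi(q)$ has
infinitely many solutions. Put $\lambda=1/(10k)$. It follows that for almost all $\alp_j$, there
are infinitely many primes $p$ with $\|p^k\alp_j\|<\lambda/p$. Fix such an $\alp_j$, fix
$\alp_1,\ldots,\alp_{j-1}$ arbitrarily, take such a prime $p$ that is large, and put
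$X=p^{(k+1)/j}$.

Given integers $b_1,\ldots,b_j$, let $\gam_l$ denote the coefficient of $x^l$ in
$$\Psi(x)=\sum_{l=1}^jb_lp^{-n_l}\Psi_l(x).$$
Varying $b_l$ has no effect on $\gam_{l+1},\ldots,\gam_j$, and since $p\nmid c_l$, it moves
$\gam_l$ through a complete coset of $p^{-n_l}\dbZ/\dbZ$. Also $\gam_j=b_jc_j/p^k$. We may thus
choose $b_j,b_{j-1},\ldots,b_1$ in turn so that
$$\|\gam_j-\alp_j\|<\lambda p^{-k-1}=\lambda X^{-j}\quad\text{and}\quad
\|\gam_l-\alp_l\|\le p^{-n_l}\quad(1\le l<j).$$
When $l<j$ one has $n_l-l(k+1)/j\ge(k+1-2j)/j>0$, and hence $p^{-n_l}\le\lambda X^{-l}$.

Put $\alp_l=\gam_l$ for $j<l\le k$. If $1\le x\le X$ and $x\equiv-1\pmod p$, then
$\Psi(x)\in\dbZ$, and so $\|\psi(x;\bfalp)+\Psi(0)\|\le j\lambda\le1/20$. Consequently the sum
$$S=\sum_{\substack{1\le x\le X\\ x\equiv-1\ ({\rm mod}\ p)}}e(\psi(x;\bfalp))$$
satisfies $|S|\gg X/p=X^{1-j/(k+1)}$. By orthogonality,
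$$S=p^{-2}\sum_{a,b=1}^pe\bigl(-(-1)^kb/p\bigr)\sum_{1\le x\le X}
e\Bigl(\psi(x;\bfalp)+\frac{ax^{k-1}(x+1)+bx^k}{p}\Bigr).$$
One of the inner sums therefore has modulus at least $|S|$. It is a Weyl sum whose coefficients
differ from $\bfalp$ only in degrees $k-1$ and $k$, both of which exceed $j$. This proves Theorem
\ref{theorem1.3}.

\section{Equidistribution modulo one}
Let $X$ be a large power of $2$. The Erd\H os--Tur\'an inequality (see
\cite[Theorem 2.1]{Bak1986}) shows that whenever $1\le N\le X$ and $0\le a<b\le1$, one has
$$|Z_{a,b}(\bfalp;N)-(b-a)N|\ll1+\sum_{1\le h\le X}h^{-1}|f_k(h\bfalp;N)|
\le\Delta(\bfalp^\dagger;X),$$
where
$$\Delta(\bfalp^\dagger;X)=1+\sum_{1\le h\le X}h^{-1}G(h\bfalp^\dagger;X).$$
Multiplication by $h$ preserves Haar measure on $\dbT^{k-t}$, and so Lemma \ref{lemma5.1} gives
$$\int_{\dbT^{k-t}}\Delta(\bfalp^\dagger;X)\d\bfalp^\dagger\ll X^{1/2+\del(\bfi)+\eps}.$$
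As in \S5, the Borel--Cantelli lemma shows that for almost all $\bfalp^\dagger$, one has
$\Delta(\bfalp^\dagger;X)\le X^{1/2+\del(\bfi)+\eps}$ for all large powers $X$ of $2$. Theorem
\ref{theorem1.4} follows on choosing $X$ with $N\le X<2N$.

\end{document}
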